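\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bve}{\bm{\varepsilon}}

\begin{document}

\begin{center}
{\Large\bf Physics at the $WW$ threshold at second order}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The cross section used to measure the $W$ mass at the $e^+e^-\to W^+W^-$ threshold is extended to relative order $\alpha^2\beta^0$, where $\beta$ is the $W$ velocity. All the rescattering contributions of this order are obtained in closed form, for complex energy, in the $\overline{\rm MS}$ scheme. This determines the energy dependence at that order and leaves one short-distance normalization constant, which is not computed. The cross section contains a new logarithm, $-8.07\,\alpha^2\ln\beta$, due mostly to $Z$ exchange, Higgs exchange and the quartic gauge vertex. We also find that the published term of order $\alpha^2/\beta$ lacks an electron-mass contribution, and we supply it. At 161 GeV the two effects are about $6\cdot10^{-4}$ and $8\cdot10^{-4}$ of the leading cross section. Each corresponds to 1--2 MeV in the $W$ mass.
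\end{abstract}

\section{Introduction}

In 1996 LEP2 measured the $W$ mass by counting $W$ pairs at $\sqrt s\simeq161$ GeV. In Mele's account of those first runs \cite{mele}, the threshold method has an error of about 200 MeV and enters a world average of $80.37\pm0.08$ GeV. A single LHC experiment now reaches 10 MeV \cite{cms}. A threshold scan at a circular $e^+e^-$ collider could reach 0.5 MeV or better, provided the cross section is predicted to about $10^{-4}$ \cite{schwinn}. The theoretical error of the method is at present put at 3 MeV \cite{deblas}.

The best prediction has three ingredients. They are the complete one-loop correction to $e^+e^-\to4f$ \cite{ddrw}, multiple Coulomb exchange \cite{fkms}, and the two-loop terms of relative order $\alpha^2/\beta$. The last were computed by Actis, Beneke, Falgari and Schwinn \cite{abfs} in the effective theory of \cite{bfssz}. Mixed QCD--electroweak corrections are also known for on-shell $W$'s \cite{mixed}. The next order of the threshold expansion has been surveyed, and its size estimated, by Schwinn \cite{schwinn}. To our knowledge, its terms $\alpha^2\ln\beta$ and $\alpha^2\beta^0$ from the interaction between the two $W$'s have not been calculated.

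The corresponding problem for heavy quarks was solved long ago \cite{cm,nnlo,bss}, and we take our methods from that work. A general formula also relates the two-loop logarithm to the contact part of the potential \cite{bcfms}. What has to be found for $W$'s is the potential itself, including its dependence on the number of dimensions, and the partial-wave content of the production amplitude. The weak forces turn out to dominate: they reverse the sign of the logarithm and make it sixteen times larger than photon exchange alone would.

We first state the result. We then discuss initial-state radiation, where we disagree with one formula of \cite{abfs}. Next we derive the production amplitude, the potential and the rescattering corrections, and test the calculation on a known two-loop cross section. Finally, we evaluate the effect on the $W$ mass.

\section{Standard model physics at threshold}

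Let $M$ and $\Gamma$ be the pole mass and width of the $W$. We set $c_w^2=1-s_w^2=M^2/M_Z^2$ and $\alpha_w=\alpha/s_w^2=g^2/4\pi$, and define
\be
w=\sqrt{\frac{4(M^2-iM\Gamma)}{s}-1}=|w|e^{-i\theta},\qquad 0<\theta<\frac\pi2,
\qquad L=\ln\frac{\mu}{2Mw}.
\label{w}
\ee
For stable $W$'s above threshold, $w=-i\beta$. The small parameters are $\alpha$, $\Gamma/M$ and $w^2$. Orders are always quoted relative to the leading cross section.

We work within the threshold expansion by regions \cite{bs} and use two published results.

\begin{itemize}
\item The resonant cross section is given by the Green function of the pair, in which the width enters through the complex pole \cite{bfssz}. We keep this dependence on $\Gamma$, which is contained in $w$. The remaining width effects, non-resonant production among them, carry an explicit factor $\Gamma/M$. They are to be taken from \cite{ddrw,abfs}, and we add nothing to them. For the same reason we drop real polynomials in $w^2$ under the sign $\im$.

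\item Soft photons decouple from a neutral pair and factorize from its rescattering \cite{abfs,bfs}. In the total cross section, the corrections to this statement with one more power of the velocity vanish by rotational invariance \cite{bcfms}. They therefore start at order $\alpha w^2$, which is contained in \cite{ddrw}, and at two loops at order $\alpha^2w$.
\end{itemize}

The unpolarized resonant cross section, summed over the decay channels, then has the form
\be
\sigma(s)=\int dz\,{\cal F}(z)\,\hat\sigma(zs),\qquad
\hat\sigma=\frac{\pi\alpha_w^2}{s}\,H(\mu)\,\im R(w,\mu).
\label{fact}
\ee
Here ${\cal F}$ is the QED radiator for $e^+e^-$ annihilation into a neutral state, which is known to second order \cite{rad}. The constant $H=1+h_1\alpha+h_2\alpha^2$ is the squared hard amplitude at threshold, divided by its tree value and by the squared QED form factor of a massless electron. The division is needed because that form factor is already part of ${\cal F}$.

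Our main result is
\be
\boxed{
\begin{aligned}
R={}&-w\,(1-bw^2)-\alpha\,[1-(1+b)w^2]\ln w+R_{\rm vp}\\
&+\alpha^2\Big[\frac{\pi^2}{12\,w}-w\,(\Lambda L+K)\Big]+\dots
\end{aligned}}
\label{main}
\ee
The new terms are the last two, with
\begin{align}
\Lambda&=2\rho-\frac12,\qquad
K=\rho+\frac53+\frac{\pi^2}{18}+b_P\Big(\frac{\pi^2}{12}+\frac14\Big),
\label{LK}\\
\rho&=\frac1{s_w^2}\Big(c_w^4+\frac14+\frac{M^2}{4M_H^2}\Big).
\label{rho}
\end{align}
The Born coefficients $b_P$ and $b=b_P-4/3$ follow from Eq.~(\ref{bP}). The term $R_{\rm vp}$ is the vacuum-polarization correction to Coulomb exchange given in \cite{abfs}. It is of order $\alpha^2/w$, and its next term is of order $\alpha^2w$. Equation~(\ref{all}) below extends the result to any number of Coulomb photons.

\subsection{Initial-state radiation}

Let $E=\sqrt s-2M$ and $\ell=\ln(4M^2/m_e^2)$, and define
$$
I[f]=\int_0^\infty\frac{d\omega}{\omega}\,\big[f(E-\omega)-\Theta(M-\omega)f(E)\big].
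$$
Near threshold, the first-order radiator \cite{bm} adds to $\hat\sigma$ the amount
\be
\frac\alpha\pi\Big\{\Big(\frac32\ell+\frac{\pi^2}3-2\Big)\hat\sigma+2(\ell-1)\,I[\hat\sigma]\Big\}.
\label{rad}
\ee
In $4-2\eps$ dimensions, the one-loop hard amplitude relative to the tree is \cite{bfssz,abfs}
$$
\frac{\alpha}{2\pi}\Big[\Big(-\frac1{\eps^2}-\frac3{2\eps}\Big)\Big(-\frac{4M^2}{\mu^2}\Big)^{-\eps}+c\Big],
$$
where $c$ is called $c^{(1,{\rm fin})}_{p,LR}$ in those papers. The massless form factor is the same expression with $c$ replaced by $-4+\pi^2/12$. Hence $h_1=(\re c+4-\pi^2/12)/\pi$. The hard and radiative corrections to $\im R$ add up to
\be
\frac\alpha\pi\Big\{\Big(\frac32\ell+\frac{\pi^2}4+2+\re c\Big)\im R+(2\ell-2)\,I[\im R]\Big\}.
\label{ours}
\ee
Equation (25) of \cite{abfs}, taken at $a=M$, has $3$ in place of the constant $2$, and $2\ell$ in place of $2\ell-2$.\footnote{Equation numbers refer to the arXiv text of \cite{abfs}. We know of no erratum.} Our expression minus theirs is
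\be
-\frac\alpha\pi\big\{\im R+2I[\im R]\big\}.
\label{diff}
\ee

The same difference can be derived within the regularization of \cite{abfs}, without using Eq.~(\ref{rad}). For a soft photon close to the electron direction, the eikonal factor is
$$
\frac{2p_1\!\cdot p_2}{(p_1\!\cdot k)(p_2\!\cdot k)}-\frac{m_e^2}{(p_1\!\cdot k)^2}
=\frac4{k_\perp^2+\Delta^2}-\frac{4\Delta^2}{(k_\perp^2+\Delta^2)^2},
\qquad\Delta=\frac{m_e\omega}{M}.
$$
The two terms are of the same order, although the second is proportional to $m_e^2$. Their $k_\perp$ integrals are in the ratio $\Gamma(\eps):-\Gamma(1+\eps)$. Equations (16) and (17) of \cite{abfs} contain only the first. The second, summed over the two beams, adds
\begin{align}
&-\frac{2\alpha}\pi\,\Gamma(1+\eps)\Big(\frac{e^{\gamma_E}\mu^2M^2}{m_e^2}\Big)^{\eps}
\int_0^\infty\frac{d\omega}{\omega^{1+2\eps}}\,\im R(E-\omega)\nonumber\\
&\qquad=\frac\alpha\pi\Big\{\Big(\frac1\eps-2\ln\frac{m_e}\mu\Big)\im R-2I[\im R]\Big\}.
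\label{sc}
\end{align}
The virtual collinear correction is the square of the factor that converts a massless form factor into a massive one \cite{massif}. Its one-loop term is
$$
\frac\alpha\pi\Big(\frac{\mu^2}{m_e^2}\Big)^{\eps}\Big[\frac1{\eps^2}+\frac1{2\eps}+\frac{\pi^2}{12}+2\Big].
$$
Subtracting the corresponding factor in Eq.~(21) of \cite{abfs} leaves
$$
-\frac\alpha\pi\Big(\frac1\eps-2\ln\frac{m_e}\mu+1\Big).
$$
Multiplying by $\im R$ and adding Eq.~(\ref{sc}) gives exactly Eq.~(\ref{diff}). The pole and the mass logarithm cancel between the two changes, so neither finiteness nor the dependence on $m_e$ would reveal them.

At first order this is immaterial when the independent calculation \cite{ddrw} is used. At second order we insert the one-Coulomb term $R=-\alpha\ln w$. Equation (27) of \cite{abfs} gives $I[\im\ln w]=\im\ln^2w$, so the existing prediction must be supplemented by
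\be
\Delta R_{\rm ISR}=\frac{\alpha^2}\pi\,\big(\ln w+2\ln^2w\big).
\label{isr}
\ee
Equivalently, in Eq.~(34) of \cite{abfs} the number 9 becomes 7 and the double logarithm is removed.

\subsection{$W$ pair production}

The $S$ and $P$ waves rescatter differently, so we need them separately through order $\beta^2$. Let $\bn$ be the electron direction, $\bb$ the $W^-$ velocity, and $\bN=\bn-\bb$. The left-handed lepton current $\bj$ satisfies $\bn\cdot\bj=0$ and $i\bj\times\bn=\bj$, and we normalize it to $|\bj|=1$. In terms of rest-frame vectors $\bm x$ and $\bm y$, the outgoing polarizations are, up to ${\cal O}(\beta^3)$,
$$
\varepsilon_-=\big(\bb\cdot\bm x,\ \bm x+\tfrac12\bb\,(\bb\cdot\bm x)\big),\qquad
\varepsilon_+=\big(-\bb\cdot\bm y,\ \bm y+\tfrac12\bb\,(\bb\cdot\bm y)\big).
$$
The exchanged neutrino has momentum $(0,\sqrt s\,\bN/2)$. Reducing the product of three Pauli matrices, one finds that its graph is a constant times $t/\bN^2$, with
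\begin{align*}
t={}&(\bve_+\!\cdot\bN)(\bve_-\!\cdot\bj)+(\bve_-\!\cdot\bN)(\bve_+\!\cdot\bj)
-(\bve_+\!\cdot\bve_--\varepsilon_+^0\varepsilon_-^0)(\bN\cdot\bj)\\
&+i\bj\cdot\big(\varepsilon_+^0\,\bN\times\bve_-+\varepsilon_-^0\,\bve_+\times\bN\big).
\end{align*}
We regard $t$ as a tensor in the indices of $\bm x$ and $\bm y$, and write $\{\bm u,\bm v\}^{ab}=u^av^b+u^bv^a$. Its terms of order $\beta^0$, $\beta^1$ and $\beta^2$ are
\begin{align*}
t_0&=\{\bn,\bj\},\qquad t_1=(\bb\cdot\bj)\,{\bf 1}-2\{\bb,\bj\},\\
t_2&=\{\bb,i\bj\times\bb\}+\tfrac12(\bb\cdot\bn)\{\bb,\bj\}+\tfrac12(\bb\cdot\bj)\{\bb,\bn\}.
\end{align*}
The propagator expands as $1/\bN^2=1+2\,\bn\cdot\bb+4(\bn\cdot\bb)^2-\beta^2$. Since $t_0$ is symmetric and traceless, the $S$-wave pair has total spin 2.

The $\gamma$ and $Z$ graphs are odd in $\bb$, and at lowest order they are proportional to $t_1$. In the same normalization their coefficient is $-s_w^2-(\frac12-s_w^2)\,s/(s-M_Z^2)$. The complete $P$-wave amplitude is therefore $r_Lt_1+2(\bn\cdot\bb)t_0$. For a right-handed electron it is $r_Rt_1$, up to a sign. The coefficients are
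$$
r_L=\frac{c_w^2}{4c_w^2-1},\qquad r_R=\frac{s_w^2}{4c_w^2-1}.
$$

Averaging over the direction of $\bb$ gives
$$
|t_0|^2=2,\qquad\langle|t_1|^2\rangle=9\beta^2,\qquad
\langle(\bn\cdot\bb)\,t_1\rangle=-\tfrac23\beta^2t_0,\qquad
\langle t_2\rangle=\tfrac13\beta^2t_0 .
$$
The $S$-wave amplitude is then $t_0[1+(\frac13-\frac43+\frac13)\beta^2]$, and its relative square is $1-\frac43\beta^2$. The $P$ wave contributes $b_P\beta^2$, with
\be
b_P=\frac43-\frac83\,r_L+\frac92\,(r_L^2+r_R^2).
\label{bP}
\ee
The Born cross section is $(\pi\alpha_w^2/s)\,\beta\,(1+b\beta^2)$ with $b=b_P-\frac43$.

\subsection{The $W^+W^-$ potential}

We now work in $d=3-2\eps$ space dimensions. To select spin 2, we give both bosons the same rest-frame polarization $\bz$, before and after the scattering, with $\bz\cdot\bz=0$ and $\bz\cdot\bz^*=1$. This state is symmetric and traceless for every $d$.

The standard model current of a $W$ scattered from $p$ to $p'$ is
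$$
J^\mu=-(\varepsilon'^*\!\cdot\varepsilon)(p+p')^\mu
+2\varepsilon^\mu(\varepsilon'^*\!\cdot p)+2\varepsilon'^{*\mu}(\varepsilon\cdot p').
$$
We insert the boosted polarizations, set $\bq=\bp'-\bp$, and divide by $\sqrt{4E_pE_{p'}}$. This gives
\begin{align*}
J^0&=1-\frac{|\bz\cdot\bq|^2+(\bz^*\!\cdot\bp)(\bz\cdot\bp')-(\bz^*\!\cdot\bp')(\bz\cdot\bp)}{2M^2},\\
\bm J&=\frac{\bp+\bp'+2\bz\,(\bz^*\!\cdot\bq)-2\bz^*(\bz\cdot\bq)}{2M}.
\end{align*}
The other boson has the same $J^0$ and the opposite $\bm J$. In Coulomb gauge, photon exchange is thus $-e^2[(J^0)^2+\bm J_T^2]/\bq^2$, where $\bm J_T$ is the part of $\bm J$ transverse to $\bq$.

Between $S$-wave sources we may average over a common rotation of all momenta. The terms antisymmetric in $\bp$ and $\bp'$ vanish, and $|\bz\cdot\bq|^2$ becomes $\bq^2/d$. We obtain
\be
V_\gamma=-\frac{e^2}{\bq^2}\Big[1+\frac{\bp^2+\bp'^2}{2M^2}-\frac{(\bp^2-\bp'^2)^2}{4M^2\bq^2}\Big]
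+\frac{e^2}{M^2}\Big(\frac14+\frac3d\Big).
\label{Vg}
\ee
The spin--spin part of the force between $W$'s has been studied before, for $W$ condensates \cite{dlp}.

Because $\bq^2\ll M_Z^2,M_H^2$, the heavy bosons give contact potentials, as the Higgs does at the top threshold \cite{higgs}. The $Z$ couples to the current $J^\mu$ with strength $gc_w$, and the $HWW$ vertex has strength $gM$. The quartic amplitude is
$$
g^2\big[2(\varepsilon_1\!\cdot\varepsilon_2'^*)(\varepsilon_2\!\cdot\varepsilon_1'^*)
-(\varepsilon_1\!\cdot\varepsilon_2)(\varepsilon_1'^*\!\cdot\varepsilon_2'^*)
-(\varepsilon_1\!\cdot\varepsilon_1'^*)(\varepsilon_2\!\cdot\varepsilon_2'^*)\big]=g^2(2-0-1).
$$
A potential is minus the amplitude divided by $4M^2$, so
$$
V_Z=-\frac{g^2c_w^2}{M_Z^2},\qquad V_H=-\frac{g^2}{4M_H^2},\qquad V_4=-\frac{g^2}{4M^2}.
$$
Their sum is $-e^2\rho/M^2$, with $\rho$ as in Eq.~(\ref{rho}). A state of angular momentum 2 cannot annihilate into a single $\gamma$, $Z$ or Higgs, so there are no other tree graphs. The total contact potential is $4\pi\kappa/M^2$, with
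\be
\kappa=\alpha\Big(\frac14+\frac3d-\rho\Big)=\kappa_0+\eps\,\kappa_1+\dots,\qquad
\kappa_0=\alpha\Big(\frac54-\rho\Big),\quad\kappa_1=\frac23\alpha.
\label{kappa}
\ee

No other interaction contributes at order $\alpha^2w^0$:
\begin{itemize}
\item A transverse photon costs a factor $1/M$ on each $W$ line. As in positronium, two-photon exchange then gives no additional potential $\alpha^2/(Mr^2)$ in Coulomb gauge.
\item One insertion of a contact potential is of order $\kappa w$. Loop corrections to $\kappa$, including their absorptive parts, start at $\alpha^2w$.
\item The tensor force connects the $S$ wave to the $D$ wave, whose source costs a further $w^2$. The $P$ wave is already of order $w^2$ and needs Coulomb exchange only.
\item One potential loop gives odd powers of $w$. Its product with a hard or a soft loop is of order $\alpha^2/w$ or $\alpha^2w$.
\item $S$-wave production operators that first appear at one loop affect only $h_2$.
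\end{itemize}

\subsection{Rescattering corrections}

We compute for real $E<0$ and then continue in $w$. Let $T=\bp^2/M$, let $V$ be the Coulomb potential, and set $D=T+V-E$. The Green function at the origin is $G=\langle0|D^{-1}|0\rangle$. Its first-order change is $\delta G=-\langle0|D^{-1}U D^{-1}|0\rangle$. The relativistic kinetic energy and Eqs.~(\ref{Vg}) and (\ref{kappa}) give
$$
U=-\frac{T^2}{4M}+\frac{TV+VT}{2M}+\frac14\,[T,[T,Y]]+\frac{4\pi\kappa}{M^2}\,\delta^d(\bm r),
$$
where $Y$ is the Fourier transform of $e^2/\bq^4$.

From $\nabla^2Y=V\propto r^{2-d}$ it follows that $Y'=rV/2$. Therefore
$$
[T,[T,Y]]=[D,[D,Y]]-\frac2M\,\nabla Y\cdot\nabla V=[D,[D,Y]]+\frac{d-2}M\,V^2 .
$$
In the other terms we substitute $T=D+E-V$. The operators $D^2$, $DV+VD$ and $[D,[D,Y]]$ cancel a propagator next to the source and leave a scaleless integral, which is zero. What remains is
\be
U\to-\frac{E}{2M}\,D-\frac{E^2}{4M}+\frac{3E}{2M}\,V-\Big(1+\frac\eps2\Big)\frac{V^2}M
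+\frac{4\pi\kappa}{M^2}\,\delta^d(\bm r).
\label{U}
\ee
By the same argument, a factor $\bp^2$ in a production vertex can be replaced by $ME$.

The first three terms of Eq.~(\ref{U}) only rescale the Coulomb problem. The first multiplies $G$ by $1+E/2M$. Together with the factor $1-E/M$ from the normalization of the $W$ states, this makes $2M/\sqrt s$. The second changes the squared binding momentum from $-ME$ to $sw^2/4$. The third multiplies $\alpha$ by $1+3E/2M$. The known subtracted Coulomb Green function, Eq.~(9) of \cite{abfs}, in units of $M^2/4\pi$, thus becomes
\be
R_C(w,a)=-w+a\Big[L+\frac12-\gamma_E-\psi\Big(1-\frac a{2w}\Big)\Big],\qquad a=\alpha(1-w^2).
\label{RC}
\ee
Its expansion begins with $-w+a(L+\frac12)+\pi^2a^2/12w$.

The last two terms of Eq.~(\ref{U}) are ultraviolet divergent. With $k^2=-ME$, their contributions of order $\alpha^2$ follow from the one-loop integral
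$$
G_0=Mk^{d-2}\,\Gamma(1-d/2)/(4\pi)^{d/2}
$$
and the standard two-loop vacuum integral
\begin{align*}
{\cal J}(\lambda)&=\int\frac{d^dp\,d^dp'}{(2\pi)^{2d}}\,\frac1{(\bp^2+k^2)(\bp'^2+k^2)(\bq^2)^\lambda}\\
&=\frac{k^{2d-4-2\lambda}}{(4\pi)^d}\,
\frac{\Gamma(\frac d2-\lambda)\,\Gamma(1+\lambda-\frac d2)^2\,\Gamma(2+\lambda-d)}{\Gamma(\frac d2)\,\Gamma(2+2\lambda-d)} .
\end{align*}
Each coupling carries the factor $(\mu^2e^{\gamma_E}/4\pi)^\eps$. The contact term gives $\delta G=-4\pi\kappa G^2/M^2$. With one Coulomb photon in either factor of $G$, this is
\be
\frac{\delta G}{G_0}=-8\pi\kappa\,e^2{\cal J}(1)=-2\alpha\kappa\Big(\frac1{4\eps}+L+\frac12\Big).
\label{d1}
\ee
The Fourier transform of $V^2$ is $e^4B\,(\bq^2)^{-1/2-\eps}$, where
$$
B=\frac{\Gamma(\frac12+\eps)\,\Gamma(\frac12-\eps)^2}{(4\pi)^{d/2}\,\Gamma(1-2\eps)}.
$$
The $V^2$ term therefore gives
\be
\frac{\delta G}{G_0}=\Big(1+\frac\eps2\Big)\frac{Me^4B\,{\cal J}(\frac12+\eps)}{G_0}
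=2\alpha^2\Big(1+\frac\eps2\Big)\Big(\frac1{4\eps}+L+\frac32\Big).
\label{d2}
\ee
The sum of Eqs.~(\ref{d1}) and (\ref{d2}) is
\be
2\alpha(\alpha-\kappa_0)\Big(\frac1{4\eps}+L+\frac12\Big)+\frac94\,\alpha^2-\frac12\,\alpha\kappa_1 .
\label{sum}
\ee
The pole cancels against the hard factor, and removing it from both defines the $\overline{\rm MS}$ scheme. With Eq.~(\ref{kappa}), the finite part is $\alpha^2[\Lambda(L+\frac12)+\frac{23}{12}]$.

The $P$-wave Coulomb Green function is $(-w^2+\alpha^2/4)R_C$, up to a polynomial in the energy \cite{pwave}. For stable particles this gives the usual extra factor $1+\alpha^2/4\beta^2$ in the Sommerfeld enhancement. Collecting all the pieces, we have
\be
\begin{aligned}
R={}&\Big[1-bw^2+\Big(\frac{b_P}4+\frac{23}{12}\Big)\alpha^2\Big]R_C\big(w,\alpha(1-w^2)\big)\\
&+\Big(\rho-\frac14\Big)\alpha\,R_C(w,\alpha)^2+R_{\rm vp}.
\end{aligned}
\label{all}
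\ee
The coefficient of $-\alpha^2w$ in this expression is
$$
\Lambda\Big(L+\frac12\Big)+\frac{23}{12}+\frac{b_P}4+(2+b)\,\frac{\pi^2}{12}=\Lambda L+K,
$$
which establishes Eqs.~(\ref{main}) and (\ref{LK}).

Equation~(\ref{all}) also holds with any number of Coulomb photons around the single insertion of $U$. The contact term is a square from the outset. For the $V^2$ term, write $\langle\bm r|D^{-1}|0\rangle=Mu(r)/4\pi r$ in three dimensions. The equation $u''=(k^2-M\alpha/r)u$ implies
$$
M\alpha\int_{r_0}^\infty\frac{u^2}{r^2}\,dr=\Big[u'^2-\Big(k^2-\frac{M\alpha}r\Big)u^2\Big]_{r=r_0}.
$$
At small $r$ one has $u=1+Mr[R_C+\alpha f(r)]+{\cal O}(r^2\ln r)$, where $f$ is a logarithm independent of the energy. The insertion therefore adds $\alpha(R_C^2-w^2)+c_1\alpha^2R_C+c_2$ to $R$, with constants $c_1$ and $c_2$. The region $r<r_0$, where the regulator matters, can change only these constants, and $c_1$ is fixed by Eq.~(\ref{d2}).

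\subsection{Tests}

Equation~(\ref{sum}) depends on the spin only through $\kappa$, so it can be tested on fermions. For the spin triplet without annihilation, $\kappa=\alpha(4-\eps-2\eps^2)/(6-4\eps)$ \cite{bss}. Hence $\kappa_0=2\alpha/3$ and $\kappa_1=5\alpha/18$, and the finite part of Eq.~(\ref{sum}) is $\alpha^2(\frac23L+\frac{22}9)$.

Take $\mu$ equal to the fermion mass, so that $\re L=-\ln2\beta$. The rescaled coupling in Eq.~(\ref{RC}) adds $\pi^2\alpha^2/6$. The square of the abelian hard coefficient, Eqs.~(10)--(12) of \cite{cm}, adds $\alpha^2[-\frac{79}{18}+2\ln2+(\frac{39}4-\zeta_3)/\pi^2]$. The total is
$$
\Big(\frac\alpha\pi\Big)^2\Big[\frac{\pi^4}6+\pi^2\Big(-\frac{35}{18}-\frac23\ln\beta+\frac43\ln2\Big)+\frac{39}4-\zeta_3\Big].
$$
This is the $\beta^0$ term of the two-loop cross section in Eq.~(6) of \cite{cm}. The test covers the constants as well as the logarithm.

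The logarithm also has the general form $-2\alpha^2(1+v_{\rm spin})\ln\beta$ of \cite{bcfms}. In that notation our result is $v_{\rm spin}=\rho-\frac54\simeq3.03$, to be compared with $0$ and $-\frac23$ for fermion pairs.

Finally, our result provides a test for a future calculation of $h_2$. The unsubtracted $H$ must contain the pole $-\Lambda\alpha^2/4\eps$, so that
\be
\frac{d\ln H}{d\ln\mu}=-\alpha^2\Big[\frac2{s_w^2}\Big(c_w^4+\frac14+\frac{M^2}{4M_H^2}\Big)-\frac12\Big].
\label{anom}
\ee

\section{$W$ mass determination}

We take $M=80.37$ GeV, $\Gamma=2.09$ GeV, $M_Z=91.19$ GeV, $M_H=125.2$ GeV and $\alpha=1/132$. Then
$$
\rho=4.284,\qquad b_P=1.012,\qquad\Lambda=8.07,\qquad K=7.59 .
$$
The $Z$, the quartic vertex, the Higgs and the photon contribute $5.41$, $2.24$, $0.92$ and $-0.50$ to $\Lambda$, respectively.

We divide Eq.~(\ref{isr}) and the new terms of Eq.~(\ref{main}) by the leading line shape, $\im(-w)=|w|\sin\theta$. The two relative corrections are\footnote{In Eq.~(\ref{main}) the double-Coulomb term is written with the variable (\ref{w}). If it is written with $\sqrt{-(E+i\Gamma)/M}$, as in \cite{abfs}, then $\pi^2/32$ must be added to $K$.}
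\begin{align}
\delta_{\rm ISR}&=\frac{\alpha^2\,\theta}{\pi|w|\sin\theta}\Big(4\ln\frac1{|w|}-1\Big),
\label{dI}\\
\delta_{\rm resc}&=\alpha^2\Big[\Lambda\Big(\ln\frac\mu{2M|w|}-\theta\cot\theta\Big)+K\Big].
\label{dR}
\end{align}
At fixed couplings and width, the logarithmic derivative of the leading line shape with respect to $M$ is $-1/Q$, where $Q=s|w|^2/4M$. A correction $\delta$ to the prediction therefore raises the fitted mass by $Q\,\delta$. Table~1 evaluates these formulae. They are not folded with ${\cal F}$ and omit non-resonant production, so they indicate the size of the effects and do not replace a fit.

\begin{table}[h]
\centering
\begin{tabular}{c|cc|cc|c}
$\sqrt s$ (GeV)&$|w|$&$\theta$&$10^4\,\delta_{\rm ISR}$&$10^4\,\delta_{\rm resc}$&$Q$ (GeV)\\ \hline
157.5&0.223&0.289&4.2&3.6&3.83\\
161.0&0.162&0.847&8.0&6.1&2.11\\
162.5&0.183&1.137&7.3&6.6&2.74\\
165.0&0.238&1.345&5.0&6.4&4.80\\
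170.0&0.329&1.463&2.8&5.6&9.75
\end{tabular}
\caption{The corrections (\ref{dI}) and (\ref{dR}), for $\mu=M$, and the factor $Q$ that converts them into a mass shift.}
\end{table}

At 161 GeV, $\delta_{\rm ISR}$ corresponds to $+1.7$ MeV. This shift involves no unknown quantity. For $\mu=M$, $\delta_{\rm resc}$ corresponds to $+1.3$ MeV. The latter changes by $\pm0.7$ MeV when $\mu$ is varied by a factor of two, and the change is compensated by $h_2$.

Differences of $\delta_{\rm resc}$ between two energies are independent of both $\mu$ and $h_2$. Between 157.5 and 162.5 GeV the difference is $3.0\cdot10^{-4}$, three times the accuracy required. If the normalization is left free in a two-point scan, the mass moves by $(\delta_1-\delta_2)/(Q_1^{-1}-Q_2^{-1})$. For $\delta_{\rm resc}$ this is $1.2$ MeV with points at 157.5 and 161 GeV, and $0.15$ MeV with points at 161 and 170 GeV.

\section{Conclusions}

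We have carried the two-loop rescattering corrections to $e^+e^-\to W^+W^-$ one power of the velocity beyond \cite{abfs}. The result is Eq.~(\ref{main}), or Eq.~(\ref{all}) with all Coulomb photons included. It also gives the two-loop anomalous dimension (\ref{anom}) of the production vertex. In addition, the previously known order must be corrected by Eq.~(\ref{isr}). Both effects exceed the precision foreseen for a threshold scan.

This is not yet a complete next-to-next-to-leading prediction. The constant $h_2$ remains to be computed, as does the correction of order $\Gamma/M$ to double Coulomb exchange. We therefore do not quote a new total theoretical error on the $W$ mass. The constant $h_2$ requires the two-loop amplitude at the single point $s=4M^2$, and it can be inserted into Eq.~(\ref{fact}) without further matching.

\end{document}
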